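\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Symp}{\mathrm{Aut}_{Sp}(\C^{2n})}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{thm}{Theorem}

\title{An Oka Principle for Symplectic Jet Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
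\maketitle

\begin{abstract}
We prove the parametric Oka principle, with approximation and with
interpolation on subvarieties, for jet interpolation by symplectic
automorphisms of $\C^{2n}$ at tame sequences of points that move with a Stein
parameter. We also solve the interpolation problem on Stein manifolds with the
Hamiltonian density property, and we construct a very tame set that is not
symplectically tame.
\end{abstract}

\section{Introduction}

Rosay and Rudin \cite{RR} discovered that automorphisms of $\C^n$, $n\ge2$, can
permute some infinite discrete sets at will, the tame ones, but not all of
them. Forstneri\v c \cite{F99} prescribed jets of automorphisms at finitely
many points, and Buzzard and Forstneri\v c \cite{BF} did so along a tame set.
Ugolini \cite{U} let the jets depend holomorphically on a Stein parameter. The
points themselves were allowed to move by Kutzschebauch and Ramos-Peon
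\cite{KR} and, with jets, by Ramos-Peon and Ugolini \cite{RU}. These two papers
treat Stein manifolds with the density property and finitely many points, and
the second raises the problem of countably many. Forstneri\v c and L\'arusson
\cite{FL} proved that $\Aut(\C^n)$ and its volume preserving and symplectic
subgroups have the Oka property with approximation and with interpolation on
discrete sets. They left open interpolation on arbitrary subvarieties.

In the symplectic category, L\o w, Pereira, Peters and Wold \cite{LPPW}
realized a single jet. Andrist, Huang, Kutzschebauch and Schott \cite{AHKS}
proved the analog of Ugolini's theorem: at a \emph{fixed} symplectically tame
sequence, holomorphic families of symplectic jets are realized by a
\emph{null-homotopic} holomorphic family of symplectic automorphisms exactly
when their linear parts are null-homotopic. Symplectic jet interpolation on
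regular semisimple adjoint orbits is announced in \cite{Dv}. Here we let the
points move, drop null-homotopy, and add approximation and interpolation in the
parameter.

Let $\Symp$ be the group of holomorphic automorphisms of $\C^{2n}$, $n\ge1$,
preserving $\omega=\sum_{i=1}^n dz_i\wedge dz_{n+i}$, with the compact-open
topology, and let $\Delta=(1,\dots,1)$. Stein spaces are reduced and finite
dimensional. A map $F\colon X\to\Symp$ is holomorphic if $(x,z)\mapsto F_x(z)$
is. A \emph{symplectic jet} is a jet of a local symplectic biholomorphism. By
\cite{LPPW}, these are the jets considered in \cite{AHKS}.

Let $S$ be $\N$ or a finite, possibly empty, subset of $\N$. A \emph{moving
sequence} consists of holomorphic maps $a_j\colon X\to\C^{2n}$, $j\in S$, with
disjoint graphs.

\begin{defi}\label{def:tame}
A moving sequence is \emph{symplectically tame} if for every compact
$T\subset X$ there is a holomorphic map $\Phi$ from a neighborhood of $T$ to
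$\Symp$ such that $\Phi_x(a_j(x))\equiv j\Delta$ for all but finitely many $j$.
\end{defi}

Finite sequences are always tame, and for infinite constant sequences this is
the notion used in \cite{AHKS}. Let $(a_j)$ and $(b_j)$ be moving sequences.
For each $j$, let $P^j_x$ be a symplectic $m_j$-jet at $a_j(x)$ with value
$b_j(x)$, depending holomorphically on $x$, where $m_j\geq0$. A \emph{solution}
is a continuous map $F\colon X\to\Symp$ with
\[
F_x(z)=P^j_x(z)+O\bigl(|z-a_j(x)|^{m_j+1}\bigr),\qquad x\in X,\ j\in S .
\]

\begin{thm}\label{thm1}
Let $X$ be a Stein space, $X'$ a closed subvariety and $T$ a compact
$\OO(X)$-convex subset. Assume that $(a_j)$ and $(b_j)$ are symplectically
tame. Let $F^0$ be a solution that is holomorphic on $X'$ and near $T$. Then
there is a path of solutions $F^s$, $s\in[0,1]$, such that
\begin{itemize}
\item[(i)] $F^1$ is holomorphic on $X$,
\item[(ii)] $F^s=F^0$ on $X'$,
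\item[(iii)] $F^s$ is as close to $F^0$ on $T$ as desired.
\end{itemize}
The same holds if $F^0$ depends continuously on a point $p$ of a compact
polyhedron $\Pi$ and is holomorphic near $T$ on a neighborhood independent of
$p$. If $F^0$ is holomorphic for $p$ in a subpolyhedron $\Pi_0$, the path can
be taken constant for these $p$. In particular, the inclusion of the
holomorphic solutions into all solutions is a weak homotopy equivalence.
\end{thm}

Tameness of $(a_j)$ is necessary for a holomorphic solution when
$b_j=j\Delta$. The case $S=\emptyset$ solves the interpolation problem of
\cite{FL} for $\Symp$, and the same proof solves it for the other two groups
(Remark \ref{rem:other}).

\begin{cor}\label{cor}
Let $(a_j)$ and $(b_j)$ be symplectically tame.
\begin{itemize}
\item[(a)] Let the sequences be infinite and constant, let $m_j\ge1$, and let
$Q^j\colon X\to\Sp_{2n}(\C)$ be the linear part of $P^j$. A holomorphic
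solution exists if and only if all $Q^j$ are homotopic to one and the same map
$Q\colon X\to\Sp_{2n-2}(\C)\subset\Sp_{2n}(\C)$.
\item[(b)] If $X$ is contractible, a holomorphic solution always exists.
\end{itemize}
\end{cor}

In (a), every solution is homotopic to $Q$, so the main theorem of \cite{AHKS}
is the case of constant $Q$.

The existence part of the theory does not depend on the linear structure of
$\C^{2n}$. It holds under the Hamiltonian density property, which is known for
$\C^{2n}$ \cite{F96}, for Calogero--Moser spaces \cite{AH1}, for
$(\C^*)^{2n}$, and for products of manifolds having it \cite{AH2}. The terms in
the next statement are defined in Section 2. A formal isotopy is a purely
topological object.

\begin{thm}\label{thm2}
Let $(M,\omega)$ be a connected Stein manifold with the Hamiltonian density
property, and let $\alpha,\beta$ be tame framed sequences in $M$ depending
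holomorphically on a point of a Stein space $X$. There is a holomorphic
$F\colon X\to\Aut_\omega(M)$ with $F\alpha=\beta$, homotopic to the identity
through holomorphic maps, if and only if there is a formal isotopy from
$\alpha$ to $\beta$. For finite sequences this means that $\alpha$ and $\beta$
are homotopic.
\end{thm}

Two natural weakenings of the tameness hypothesis are impossible. The first
answers Question 5.8 of \cite{AHKS}. Recall that a set is \emph{very tame} if
an automorphism with Jacobian $1$ maps it onto $\N\Delta$.

\begin{thm}\label{thm3}
\begin{itemize}
\item[(a)] For $n\ge2$ there is a very tame set in $\C^{2n}$ that meets the
image of every holomorphic symplectic map $\C^{2n}\to\C^{2n}$. It is not
symplectically tame.
\item[(b)] Given any numbers $R_j$, there is a moving sequence over $X=\C$,
with $|a_j(x)|>R_j$ for $|x|\le j$, such that $(a_j(x))_j$ is symplectically
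tame for each $x$, but no holomorphic $F\colon\C\to\Aut(\C^{2n})$ satisfies
$F_x(a_j(x))\equiv j\Delta$ for all $j$.
\end{itemize}
\end{thm}

We do not know whether tameness near each point of $X$ would suffice
(Question \ref{q}).

From \cite{KR,RU} we take the idea of making a homotopy of finitely many jets
holomorphic and then following it by Anders\'en--Lempert approximation. To
handle infinitely many points, we modify source and target in turn, and
conjugate each modification by an automorphism that pushes the remaining points
away. No factorization of symplectic matrices is needed.

Section 2 fixes notation and collects tools. Section 3 deals with finitely many
points. Theorem \ref{thm2} is proved in Section 4, and Theorem \ref{thm1} and
its corollary in Section 5. Section 6 contains the examples.

\section{Preliminaries and Notations}

Let $(M,\omega)$ be a connected Stein manifold of dimension $2n\geq2$ with a
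holomorphic symplectic form. Its group $G=\Aut_\omega(M)$ of symplectic
automorphisms is a Polish group in the compact-open topology. We call
$h\in\OO(M)$ \emph{complete} if its Hamiltonian field $V_h$ is complete. We
assume the \emph{Hamiltonian density property}: the complete functions generate
a dense Lie subalgebra of $\OO(M)$ under the Poisson bracket.

We fix distance functions on all manifolds, and abbreviate ``compact and
holomorphically convex'' to \emph{$\OO$-convex}. Such sets have arbitrarily
small $\OO$-convex neighborhoods, and their complements in $M$ are connected.
We often use that a map close to the identity on a compact set $B$ covers any
given compact subset of the interior of $B$.

A \emph{frame} of order $m$ is the $m$-jet at $0$ of a local symplectic
biholomorphism $(\C^{2n},0)\to M$. Its value at $0$ is its \emph{base point}.
The frames form a principal bundle $\JJ_m\to M$, with $\JJ_0=M$. For $m\ge1$
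the structure group is a complex Lie group that retracts onto $\Sp_{2n}(\C)$ by
rescaling. Fix orders $m_j$. For a finite index set $I$ and an open set
$\Omega\subset M$, let $Y_I(\Omega)\subset\prod_{j\in I}\JJ_{m_j}$ consist of
the tuples with distinct base points in $\Omega$. Put $Y_I=Y_I(M)$. The group
$G$ acts on $Y_I$, and each $V_h$ induces a vector field on $Y_I$, which we
also denote by $V_h$.

\begin{lemma}\label{lem:span}
The complete functions span a dense subspace of $\OO(M)$, and their fields span
every tangent space of $Y_I$. The action of $G$ on $Y_I$ is transitive and its
orbit maps have continuous local sections.
\end{lemma}

\begin{proof}
If $h_1,h_2$ are complete, so is $h_2\circ\exp(tV_{h_1})$. Differentiating in
$t$ shows that the closed span of the complete functions is a Lie algebra, so
it is $\OO(M)$. A tangent vector to $Y_I$ is induced by finite jets of a
function at the base points, and these can be interpolated in $\OO(M)$. The
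rest follows from the inverse function theorem, since $Y_I$ is connected.
\end{proof}

\subsection{Parameters}

We use parameters in the manner of Cartan's proof of Grauert's theorem. Fix a
Stein space $X$, a closed subvariety $X'$, and a compact polyhedron $C$ with
subpolyhedra $H$ and $N$. Put
\[
W=C\times X,\qquad W'=(N\times X)\cup(C\times X').
\]
The pair $(W,W')$ is triangulable. For Theorem \ref{thm2}, $C=H$ is a point and
$W'$ is empty. For $T\subset X$, \emph{over $T$} means on $C\times T$, and
\emph{near $T$} means on $C\times U$ for a neighborhood $U$ of $T$. We usually
omit the argument $w=(c,x)\in W$.

A map is \emph{regular} if it is continuous, and holomorphic in $x$ whenever
$c\in H$. If it has a further argument $z\in M$, it must also be holomorphic in
$z$ for all $w$. A \emph{family} is a map into $G$. An \emph{isotopy} is a
continuous path $g_t$, $t\in[0,1]$, of families, equal to the identity for
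$t=0$ and on $W'$. The isotopies of regular families on $W$ form a Polish group
$\mathcal P$. A \emph{Hamiltonian} is a regular function $h_t(w,z)$, continuous
in all variables, that vanishes for $w\in W'$. An isotopy is \emph{elementary}
if it is a finite composition of factors $\exp(\xi(t,w)V_h)$, where $h$ is
complete and $\xi$ is regular on $W$, of class $C^1$ in $t$, and zero for $t=0$
and on $W'$.

Objects subject to convex conditions will be found near each $(t_0,c_0)$ and
then \emph{patched} by a partition of unity in $(t,c)$. We always let the
neighborhood of $c_0$ miss $H$ if $c_0\notin H$, and miss $N$ if $c_0\notin N$.

A connected manifold $Y$ is \emph{Oka} if holomorphic maps to $Y$ from
neighborhoods of compact convex sets in $\C^k$ can be approximated by entire
maps. Connected complex Lie groups are Oka, and so are holomorphic fiber
bundles with Oka base and fiber \cite[Chapter 5]{F17}.

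\begin{theorem}[{Forstneri\v c \cite[Theorem 5.4.4]{F17}}]\label{thm:oka}
Let $Y$ be Oka, $T\subset X$ be $\OO$-convex, and $P_0\subset P$ be compact
polyhedra. Let $f\colon P\times X\to Y$ be continuous, with $f(p,\cdot)$
holomorphic on $X'$, on a fixed neighborhood of $T$, and on all of $X$ if
$p\in P_0$. Then $f$ can be deformed to a map that is holomorphic in $x$ for
all $p$. The deformation is fixed on $(P_0\times X)\cup(P\times X')$, and it is
holomorphic in $x$ near $T$ and arbitrarily small on $P\times T$.
\end{theorem}

We need the following consequence.

\begin{itemize}
\item[$(*)$] \emph{Let $y^t\colon W\to Y$ be a homotopy with regular ends,
stationary on $W'$ and regular near $T$. It can be deformed to a homotopy of
regular maps. The deformation is fixed for $t=0,1$ and on $W'$, and is
arbitrarily small over $T$.}
\end{itemize}
Indeed, apply the theorem with $P=[0,1]\times H$, extend the deformation to all
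$c$ by the homotopy extension property, and cut it off outside a small
neighborhood of $H$.

The next lemma is the parametric Anders\'en--Lempert argument
\cite{AL,FL,KR} in our setting.

\begin{lemma}\label{lem:AL}
Let $T\subset X$ be $\OO$-convex and let $h_t$ be a Hamiltonian near $T$.
\begin{itemize}
\item[(a)] On compact subsets of $[0,1]\times C\times T\times M$, $h_t$ is a
uniform limit of Hamiltonians $\sum_i\xi_i(t,w)h_i(z)$ defined on $W$, with
finitely many complete $h_i$.
\item[(b)] If the flow of $h_t$ exists on a compact set
$A\subset C\times T\times M$, then on a relative neighborhood of $A$ it is a
uniform limit of elementary isotopies.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The space $\OO(M)$ is nuclear. On compact subsets of it, the identity is
therefore a limit of finite rank operators $\sum\ell_i(\cdot)h_i$. By Lemma
\ref{lem:span} we may take the $h_i$ complete. The coefficients
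$\ell_i(h_t(w,\cdot))$ are regular near $T$ and vanish on $W'$. For fixed
$(t_0,c_0)$, approximate such a coefficient on $T$ by a function on $X$
vanishing on $X'$. Take zero if $c_0\in N$, use the Cartan--Oka--Weil theorem
if $c_0\in H\setminus N$, and use a cutoff otherwise. Then patch.

(b) By (a) and continuous dependence of flows, we may assume
$h_t=\sum\xi_ih_i$. Divide $[0,1]$ into short intervals $J$, and compose in
time order the maps
$\exp\bigl((\int_{J\cap[0,t]}\xi_i\,dt')V_{h_i}\bigr)$. This Euler scheme
converges to the flow near $A$. Finally, smooth the coefficients in $t$.
\end{proof}

\subsection{Tame sequences and formal isotopies}

Fix a strictly plurisubharmonic exhaustion $\rho$ of $M$. Following Winkelmann
\cite{W}, we call a discrete sequence $(q_j)$ of distinct points \emph{tame} if
for any numbers $R_j$ there is $\phi$ in the path component of the identity in
$G$ with $\rho(\phi(q_j))\ge R_j$ for all $j$. A single shear shows that
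$(j\Delta)$ is tame in $\C^{2n}$.

A \emph{framed sequence} $\alpha$ consists of regular maps
$\alpha_j\colon W\to\JJ_{m_j}$, $j\in S$, whose base points $a_j$ are
everywhere distinct. We write $\alpha_I=(\alpha_j)_{j\in I}$. We call $\alpha$
\emph{tame} if $S$ is finite, or if near every compact $T\subset X$ there is a
regular family $\Phi$ such that all but finitely many $\Phi a_j$ are constant
and form a tame sequence. Regular families on $W$ preserve tameness.

A \emph{formal isotopy} $\Theta_t$ consists of homeomorphisms
$\Theta^{(m)}_{t,w}$ of $\JJ_m$, $m\geq0$, each covering $\Theta^{(0)}_{t,w}$.
They depend continuously on $(t,w)$ and are the identity for $t=0$ and for
$w\in W'$. The formal isotopy goes \emph{from $\alpha$ to $\beta$} if
$\Theta_1\alpha=\beta$. Every isotopy of continuous families induces a formal
isotopy.

\begin{lemma}\label{lem:lift}
Let $(Z,Z')$ be a triangulable pair and $y^\sigma\colon Z\to Y_I$ a homotopy
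that is stationary on $Z'$. There is a homotopy $\Gamma^\sigma\colon Z\to G$
with $\Gamma^\sigma y^0=y^\sigma$ that is the identity for $\sigma=0$ and on
$Z'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:span}, $\{(\sigma,\zeta,g):gy^0(\zeta)=y^\sigma(\zeta)\}$ is
a fiber bundle over $[0,1]\times Z$. Apply the relative homotopy lifting
property.
\end{proof}

\section{Interpolation at finitely many points}

We begin with coordinates along a regular map. Let $y$ be a regular map into
$Y_I$, defined near an $\OO$-convex set $T$ and possibly depending continuously
on $t\in[0,1]$. By Lemma \ref{lem:span} there are complete $h_1,\dots,h_r$ such
that
\[
\C^r\to T_{y}Y_I,\qquad \xi\mapsto\sum\xi_iV_{h_i}(y),
\]
is onto near $T$. This map has a regular right inverse $R$. Indeed, for fixed
$(t_0,c_0)$ choose a subbundle complementary to the kernel, holomorphic if
$c_0\in H$ (Cartan's Theorem B). It stays complementary for nearby $(t,c)$.
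Invert on it and patch. Put
\[
e(\xi)=\exp(\xi_1V_{h_1})\circ\dots\circ\exp(\xi_rV_{h_r}).
\]
For small $\eta$, the map $\xi\mapsto e(\xi)y$ sends the open $\eta$-ball in
the image of $R$ biholomorphically onto a neighborhood of $y$. We call this
neighborhood the \emph{$\eta$-chart at $y$}. The coordinate $\xi$ of a regular
map into the chart is regular.

In particular, a homotopy $y^t$ of regular maps can be approximated near $T$ by
one of class $C^1$ in $t$. For a fine subdivision write
$y^{t_{i+1}}=e(\xi^i)y^{t_i}$, and use $e(\theta_i(t)\xi^i)y^{t_i}$ on
$[t_i,t_{i+1}]$, where $\theta_i$ increases from $0$ to $1$ and is flat at both
ends. This keeps the ends fixed and preserves stationarity on $W'$.

A \emph{block} over $T$ is a set
\[
K=\{(w,z):w\in C\times T,\ \Phi_w(z)\in B\},
\]
where $T\subset X$ and $B\subset M$ are $\OO$-convex and $\Phi$ is a regular
family near $T$. Interiors and neighborhoods of $K$ are taken in
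$C\times T\times M$.

\begin{lemma}\label{lem:follow}
Let $K$ be a block over $T$, and let $\kappa_t$ be an isotopy generated by a
Hamiltonian near $T$. Let $T'\supset T$ be $\OO$-convex. Let $y^t$ be a
homotopy of regular maps into $Y_I$, defined near $T'$, of class $C^1$ in $t$
and stationary on $W'$. Assume that each $j\in I$ satisfies one of the
following conditions over $T$ for all $t$:
\begin{itemize}
\item[(i)] $y^0_j$ is based in $K$, and $y^t_j=\kappa_ty^0_j$;
\item[(ii)] $y^t_j$ is based outside $\kappa_t(K)$.
\end{itemize}
Then there are elementary isotopies $g^\nu_t$ with $g^\nu_t\to\kappa_t$
uniformly on $K$ and $g^\nu_ty^0\to y^t$ uniformly over $T'$.
\end{lemma}

\begin{proof}
Take $R$ along $y^t$ near $T'$, and identify $\xi\in\C^r$ with the function
$\sum\xi_ih_i$. Then $h'_t=R\dot y^t$ is a Hamiltonian with
$V_{h'_t}(y^t)=\dot y^t$. Let $k_t$ be the Hamiltonian of $\kappa_t$.

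There is a regular function $\chi_t(w,z)$ near $T$ with $|\chi_t|<1/4$ on
$\kappa_t(K)$ and $|\chi_t-1|<1/4$ at the base points of type (ii) over $T$. To
see this, apply $\Phi\kappa_t^{-1}$, so that the first set becomes
$C\times T\times B$, and fix $(t_0,c_0)$. If $c_0\in H$, the graphs of the base
points form a subvariety that misses the $\OO$-convex set $T\times B$, so the
Cartan--Oka--Weil theorem applies. If $c_0\notin H$, apply that theorem for
each $x$ separately and use a partition of unity in $x$. Then patch.

Choose polynomials $p_\nu$ that tend to $0$ on $\{|\zeta|\le1/3\}$ and to $1$
on $\{|\zeta-1|\le1/3\}$, and put
\[
h^\nu_t=k_t+p_\nu(\chi_t)(h'_t-k_t).
\]
Then $h^\nu_t\to k_t$ on a fixed neighborhood of $\kappa_t(K)$, and
$h^\nu_t\to h_t'$ on a fixed neighborhood of the base points of type (ii).
Hence the defect $d^\nu_t=\dot y^t-V_{h^\nu_t}(y^t)$ tends to zero over $T$. By
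Lemma \ref{lem:AL}(a) we can replace $h^\nu_t$ by a Hamiltonian defined on $W$
and keep these properties.

Now $h^\nu_t+Rd^\nu_t$ is a Hamiltonian near $T'$. Its flow carries $y^0$
exactly along $y^t$, and it converges to $\kappa_t$ on $K$. Apply Lemma
\ref{lem:AL}(b) to the union of $K$ and the graphs of the base points of $y^0$
over $T'$. The Cauchy estimates give convergence of the frames.
\end{proof}

For one point in a manifold with the density property, the next result is
Kusakabe's theorem \cite{Ku}. Proofs in the literature use attracting basins,
which symplectic maps do not have. As in \cite{DGWX}, we first transport the
given map to a constant one. We then replace the basin by a single disc.

\begin{prop}\label{prop:oka}
If $B\subset M$ is $\OO$-convex, possibly empty, then $Y_I(M\setminus B)$ is
Oka.
\end{prop}

\begin{proof}
Since frames form principal bundles, we may assume that all $m_j$ are $0$. Let
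$Q'\subset\C^k$ be compact and convex, let $\lambda$ be a complex affine
function, and put $Q_\eta=Q'\cap\{\re\lambda\le\eta\}$. It suffices to
approximate, on $Q_0$, a map $f$ into $Y_I(M\setminus B)$ holomorphic near
$Q_0$ by such maps holomorphic near $Q'$. Indeed, a convex polytope is obtained
from any larger one by finitely many such cuts, and we can exhaust $\C^k$ by
polytopes.

Choose $\eta>0$ with $f$ holomorphic near $Q_\eta$. Choose an $\OO$-convex
neighborhood $B_1$ of $B$ that the points of $f(Q_\eta)$ avoid. Let $x_0\in Q_0$
and $q=(q_j)=f(x_0)$. Apply Lemma \ref{lem:follow} with $\kappa_t=\id$ to the
homotopy $f(x_0+t(x-x_0))$. It gives a holomorphic $g\colon\C^k\to G$ such
that, for $x\in Q_\eta$, $g_xq$ is close to $f(x)$ and
$g_x^{-1}(B)\subset B_1$. Choose a compact $B_2$ containing $g_x^{-1}(B)$ for
all $x\in Q'$. Put
\[
\Lambda=\lambda(Q'),\qquad \Lambda_0=\Lambda\cap\{\re\zeta\le0\},\qquad
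\Lambda_1=\Lambda\cap\{\re\zeta\ge\eta\}.
\]
We construct a holomorphic map $\gamma$ from a neighborhood of $\Lambda$ into
$Y_I(M\setminus B_1)$ that is arbitrarily close to $q$ on $\Lambda_0$ and maps
$\Lambda_1$ into $Y_I(M\setminus B_2)$. Then $x\mapsto g_x\gamma(\lambda(x))$
is the required approximation.

Take an $\OO$-convex neighborhood of $B_1\cup\{q_j:j\in I\}$ that is a disjoint
union of a neighborhood $D$ of $B_1$ and neighborhoods $D_j$ of $q_j$ lying in
Darboux charts centered at $q_j$. In chart $j$ let $q'_j=\tau e_{n+1}$, with
$\tau>0$ so small that the segment from $q_j$ to $q'_j$ is interior to $D_j$.
Lemma \ref{lem:follow}, with $X$ a point, gives $v\in G$ that is close to the
identity on a neighborhood of $B_1\cup\{q_j:j\in I\}$ and satisfies
$v(q'_j)\notin B_2$ for all $j$.

Let $\gamma_j(\zeta)=\delta\zeta e_1$ in chart $j$, with $\delta$ very small.
By Runge's theorem there is a polynomial $\chi$ such that $\chi'$ is close to
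$0$ near $\delta\Lambda_0$ and close to $\tau$ near $\delta\Lambda_1$. Consider
the function equal to $0$ near $D$ and to $\pm\chi(z_1)$ near each $D_j$, with
the sign for which its flow adds $t\chi'(z_1)$ to $z_{n+1}$. The Oka--Weil
theorem and Lemma \ref{lem:AL}(b) give $u\in G$ that is close to the identity
near $B_1$, maps $\gamma_j(\Lambda_0)$ close to $q_j$, and maps
$\gamma_j(\Lambda_1)$ close to $q'_j$. The discs $\gamma_j(\Lambda)$ are
disjoint and miss $D$, and $vu(D)\supset B_1$. So $\gamma=(vu\gamma_j)_j$ has
the required properties.
\end{proof}

\section{Interpolation at infinitely many points: Proof of Theorem \ref{thm2}}

Tameness enters through the following lemma.

\begin{lemma}\label{lem:push}
Let $(q_j)$ be a tame sequence outside an $\OO$-convex set $B$, and let
$L\subset M$ be compact. There are paths $p_s$ in $G$ with $p_0=\id$,
arbitrarily close to the identity on $B$ for all $s$, such that
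$p_1(q_j)\notin L$ for all $j$.
\end{lemma}

\begin{proof}
Let $B^+$ be a compact neighborhood of $B$ containing no $q_j$. In the
separable group of paths starting at the identity, let $\UU$ consist of those
that are $\epsilon$-close to the identity on $B^+$. Countably many translates
$\gamma^i\UU$ cover the group.

We claim that for some $l$, elements of $\UU$ can move all $q_j$ with $j>l$ out
of any given compact set. Otherwise there is, for each $l$, a compact set $L_l$
for which this fails. Choose $R_j$ larger than $\rho$ on $\gamma^i_1(L_i)$ for
all $i\le j$. By tameness there is a path $\gamma$ with
$\rho(\gamma_1(q_j))\ge R_j$ for all $j$. Write $\gamma=\gamma^ip$ with
$p\in\UU$. Then $p_1(q_j)\notin L_i$ for all $j>i$, a contradiction.

Choose $p^\nu\in\UU$ such that $p_1^\nu(q_j)\to\infty$ as $\nu\to\infty$,
uniformly for $j>l$. After passing to a subsequence, each $p_1^\nu(q_j)$ with
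$j\le l$ either tends to infinity or converges. For small $\epsilon$ the limits
lie outside a fixed $\OO$-convex neighborhood of $B$. Lemma \ref{lem:follow}
gives a path $v_s$, close to the identity on this neighborhood, that moves the
finitely many limits out of $L$. Take $p_s=v_sp^\nu_s$ with $\nu$ large.
\end{proof}

Let $\alpha$ be tame. A \emph{window} for $\alpha$ is a block $K$, given by
$(T,B,\Phi)$, together with a finite set $I\subset S$, such that
\begin{itemize}
\item for $j\in I$, the point $a_j$ lies in the interior of $K$ over $T$;
\item the maps $\Phi a_j$ with $j\notin I$, if there are any, are constant and
form a tame sequence outside $B$.
\end{itemize}
Taking for $B$ a large sublevel set of $\rho$, we find windows over any
$\OO$-convex $T$ that contain a given compact set in their interior and a given
finite set of indices in $I$. An \emph{enlargement} of a window is a window
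with the same $\Phi$ and $I$ in which $T$ and $B$ are replaced by
neighborhoods. Every window has arbitrarily small enlargements.

A formal isotopy $\Theta$ starting at $\alpha$ is \emph{$\delta$-settled on
$K$} if, over $T$ and for all $t$, the frame $\Theta_t\alpha_j$ is
$\delta$-close to $\alpha_j$ for $j\in I$ and is based outside $K$ for
$j\notin I$. We allow the empty window, with $T=I=\emptyset$, on which every
$\Theta$ is settled.

\begin{prop}\label{prop:step}
Let $\alpha$ be tame, $K_0$ a window for $\alpha$, $K$ an enlargement of $K_0$
over $T$, and $\epsilon>0$. There is $\delta>0$ with the following property.

Let $\beta$ be tame and let $\Theta$ be a formal isotopy from $\alpha$ to
$\beta$ that is $\delta$-settled on $K$. Let $K'$ be a window for $\beta$ over
$T'\supset T$, and let $\delta'>0$. Then there exist an elementary isotopy
$f_t$ that is $\epsilon$-close to the identity on $K_0$, and a formal isotopy
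from $\beta$ to $f_1\alpha$ that is $\delta'$-settled on $K'$.
\end{prop}

\begin{proof}
Let $K$ be given by $(T,B,\Phi)$ with index set $I$, and let $K_0$ lie over
$T_0$. Take a chart at $\alpha_I$ near $T$. Choose $\eta$ so small that, for
$|\xi|\le\eta$, the map $e(\xi)$ is $\epsilon/2$-close to the identity on $K_0$
and maps $K_0$ into the interior of $K$, and $e(\xi)\alpha_I$ is based in $K$
over $T$. Choose $\delta$ so that all tuples $\delta$-close to $\alpha_I$ lie
in the $\eta$-chart.

Let $I'$ be the index set of $K'$, and let $b_j$ be the base point of
$\beta_j$. Let $K^+$ be a compact neighborhood of $K'$ that misses the graphs
of the $b_j$ with $j\notin I'$. Choose a window $K''$ for $\alpha$ over $T'$,
with index set $I''\supset I\cup I'$, whose interior contains
\[
K\cup K^+\cup\Theta_1^{-1}(K^+).
\]
This choice depends on $\Theta_1$ but not on the rest of $\Theta$.

\medskip\noindent\emph{Step 1: making finitely many trajectories regular.}
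Put $y^t=\Theta_t\alpha_{I''}$. Choose an $\OO$-convex neighborhood $T_1$ of
$T_0$ and a Stein open set $U$ with $T_1\subset U\subset T$. Over $U$ we have
$y^t_I=e(\xi^t)\alpha_I$, where $\xi^0=0$ and $\xi^1$ is regular. Deform $\xi^t$
linearly to $t\xi^1$. The remaining components, after we apply $\Phi$, form a
homotopy in $Y_{I''\setminus I}(M\setminus B)$. Deform it to a homotopy of
regular maps by $(*)$ and Proposition \ref{prop:oka}. The two groups of points
never meet, since one stays inside $K$ and the other outside.

Cut off this deformation outside a neighborhood of $T_1$, and then apply $(*)$
on $X$ with target $Y_{I''}$ and approximation over $T_1$. All these
deformations fix the ends and $W'$. By Lemma \ref{lem:lift} we can change
$\Theta$ accordingly without changing $\Theta_1$. We may thus assume that $y^t$
is regular on $W$, and that over $T_1$ the components in $I$ lie in the
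$\eta$-chart while the others are based outside $K$.

\medskip\noindent\emph{Step 2: following these trajectories.}
Approximate $y^t$ near $T'$ by a homotopy $\hat y^t$ of class $C^1$ in $t$.
Near $T_0$ write $\hat y^t_I=\kappa_t\alpha_I$, where $\kappa_t=e(\hat\xi^t)$
and $|\hat\xi^t|<\eta$. The isotopy $\kappa_t$ is generated by a Hamiltonian,
and $\kappa_t(K_0)\subset K$. So Lemma \ref{lem:follow} applies to $K_0$,
$\kappa_t$ and $\hat y^t$. It gives an elementary isotopy $g_t$ that is
$2\epsilon/3$-close to the identity on $K_0$, maps $K_0$ into $K$, and carries
$\alpha_{I''}$ as close to $y^t$ over $T'$ as we like. Put
\[
\sigma_t=\Theta_1\Theta_t^{-1}g_t .
\]
Then $\sigma_0=\Theta_1$ and $\sigma_1=g_1$, and $\sigma_t\alpha_j$ is close to
$\beta_j$ for $j\in I''$. We arrange that over $T'$
\begin{equation}\label{eq:sigma}
\begin{aligned}
&\sigma_t\alpha_j\text{ is $\delta'/2$-close to }\beta_j\text{ and based in the interior of }K',
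&&j\in I',\\
&\sigma_ta_j\notin K^+,&&j\in I''\setminus I'.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: pushing the other points away.}
The set $L=\bigcup_t\sigma_t^{-1}(K^+)$ is compact. Apply Lemma \ref{lem:push}
to the constant sequence belonging to $K''$, and conjugate by the family
defining $K''$. This gives a path $\pi_s$ of regular families near $T'$, with
$\pi_0=\id$, that is as close to the identity on $K''$ as we like and satisfies
\[
\pi_1a_j\notin L\quad\text{over $T'$, for all }j\notin I''.
\]
If $S=I''$, take $\pi_s=\id$. Multiplying $s$ by a cutoff function equal to $1$
near $T'$ extends $\pi_s$ continuously to $W$. Define
\[
\Lambda_{s,t}=\pi_s^{-1}\,\sigma_t\,\pi_s\,\Theta_1^{-1},
\qquad\text{so that}\qquad
\Lambda_{s,t}\beta=\pi_s^{-1}\sigma_t\pi_s\alpha .
\]
This is the identity for $(s,t)=(0,0)$ and on $W'$. Let $(s,t)$ run from
$(0,0)$ to $(1,0)$ and then to $(1,1)$. We obtain a formal isotopy starting at
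$\beta$ and ending at $\pi_1^{-1}g_1\pi_1\alpha$. We check that it is settled
on $K'$.

For $j\in I'$, the frame $\Lambda_{s,t}\beta_j$ is $2\delta'/3$-close to
$\beta_j$, by \eqref{eq:sigma} and the choice of $\pi_s$. For $j\notin I'$ it
suffices to show that $\sigma_t\pi_sa_j\notin K^+$, because
$\pi_s(K')\subset K^+$. There are three cases.
\begin{itemize}
\item If $j\in I''\setminus I'$, this follows from \eqref{eq:sigma}, since
$\pi_sa_j$ is close to $a_j$.
\item If $j\notin I''$ and $t=0$, it holds because $a_j\notin K''$ and
$\pi_s(K'')\supset\Theta_1^{-1}(K^+)$.
\item If $j\notin I''$ and $s=1$, it holds because $\pi_1a_j\notin L$.
\end{itemize}

\medskip\noindent\emph{Step 4: returning to a regular family.}
The isotopy $\tilde g_t=\pi_1^{-1}g_t\pi_1$ is generated by a Hamiltonian near
$T'$, and it is $3\epsilon/4$-close to the identity on $K_0$. By Lemma
\ref{lem:AL}(b), there is an elementary isotopy $f_t$ approximating it on any
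given compact set over $T'$. Continue the formal isotopy of Step 3 by
$f_t\tilde g_t^{-1}\Lambda_{1,1}$. It now ends at $f_1\alpha$. The graphs of
the base points of $\Lambda_{1,1}\beta_j$, $j\notin I'$, are locally finite, so
they miss a neighborhood of $K'$. On this neighborhood $f_t\tilde g_t^{-1}$ is
as close to the identity as we like. Hence the whole formal isotopy is
$\delta'$-settled on $K'$.
\end{proof}

\begin{theorem}\label{thm:param}
Let $\alpha,\beta$ be tame framed sequences and $\Theta$ a formal isotopy from
$\alpha$ to $\beta$. Then there is $\Psi\in\mathcal P$ with
$\Psi_1\alpha=\beta$.

Moreover, given $\alpha,K_0,K,\epsilon$ as in Proposition \ref{prop:step},
there is $\delta>0$, independent of $\beta$ and $\Theta$, such that $\Psi_t$
can be chosen $\epsilon$-close to the identity on $K_0$ whenever $\Theta$ is
$\delta$-settled on $K$.
\end{theorem}

\begin{proof}
Let $d$ be a complete metric on $\mathcal P$, and let $\epsilon_\nu>0$ be
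summable. We start with $u=v=\id\in\mathcal P$ and modify $u$ and $v$
alternately. Before an odd step $\nu$ we have a formal isotopy from
$u_1\alpha$ to $v_1\beta$ to which Proposition \ref{prop:step} applies. For
$\nu=1$ we use the empty window, or $K$ for the second assertion.

Choose a window $K_0'$ for $v_1\beta$ and $\epsilon'>0$ such that
$d(fv,v)<\epsilon_{\nu+1}$ for every $f\in\mathcal P$ that is $\epsilon'$-close
to the identity on $K'_0$. Let $K'$ be an enlargement of $K'_0$. Let
$\delta'<1/\nu$ be a number that Proposition \ref{prop:step} provides for
$v_1\beta,K'_0,K',\epsilon'$. Now apply the proposition to $u_1\alpha$ and
$v_1\beta$ with these $K'$ and $\delta'$, and replace $u$ by $fu$. We obtain a
formal isotopy from $v_1\beta$ to the new $u_1\alpha$ that is $\delta'$-settled
on $K'$. The next step can therefore be carried out with the roles of
$(u,\alpha)$ and $(v,\beta)$ exchanged, and it changes $v$ by less than
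$\epsilon_{\nu+1}$.

Both sequences converge in $\mathcal P$. Choose the windows so that their bases
exhaust $X$ and their index sets exhaust $S$. After step $\nu$, the frames
$u_1\alpha_j$ and $v_1\beta_j$ are $1/\nu$-close over the current base for all
$j$ in the current index set. So the limits satisfy $u_1\alpha=v_1\beta$, and
we put $\Psi=v^{-1}u$. For the second assertion, perform the first step with
$\epsilon/2$ and take the $\epsilon_\nu$ sufficiently small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Necessity is clear, and sufficiency is Theorem \ref{thm:param} with $C=H$ a
point and $W'=\emptyset$. The statement on finite sequences follows from Lemma
\ref{lem:lift}.
\end{proof}

\section{Interpolation on subvarieties: Proof of Theorem \ref{thm1}}

From now on $M=\C^{2n}$. We first treat the case without points.

\begin{prop}\label{prop:group}
Theorem \ref{thm1} holds for $S=\emptyset$, and the maps $F^s$ can be chosen
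holomorphic near $T$.
\end{prop}

\begin{proof}
Take $C=H=\Pi$ and $N=\Pi_0$. We begin as in \cite{FL}. Write $F^0=Af^0$, where
$A$ is affine and $f^0$ takes values in the subgroup $G_0$ of maps
$z+O(|z|^2)$. Theorem \ref{thm:oka} deals with $A$. For $f\in G_0$ put
$f^{[t]}(z)=t^{-1}f(tz)$ and $f^{[0]}=\id$. It suffices to find a regular
$g\colon W\to G_0$ that equals $f^0$ on $W'$ and approximates it over $T$, for
then $(g(f^0)^{-1})^{[s]}f^0$ is the required path.

Let $\mathcal G$ and $\mathcal G'$ be the Polish groups of continuous maps
$W\to G_0$ and $W'\to G_0$ that are holomorphic in $x$. Let
$r\colon\mathcal G\to\mathcal G'$ be restriction. We claim that $r$ is open.

Let $E$ and $E'$ be the Fr\'echet spaces of continuous functions
$h_t(w,z)=O(|z|^3)$ that are holomorphic in $(x,z)$, with $w$ in $W$ and in
$W'$ respectively. The restriction $E\to E'$ is onto: extend continuously,
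apply Theorem \ref{thm:oka} on $X\times\C^{2n}$ with $Y=\C$, and discard the
terms of degree at most $2$ in $z$. Hence $E\to E'$ is open. For
$f\in\mathcal G'$, the path $f^{[t]}$ is generated by a function $h^f\in E'$
that depends continuously on $f$.

Let $\UU$ be a neighborhood of the identity in $\mathcal G$, defined by
closeness on a compact set $A_0=C\times T_0\times\{|z|\le R\}$. If $f$ is
sufficiently close to the identity, then $h^f$ has an extension $h\in E$ whose
flow exists on $A_0$ and is as close to the identity there as we require. Over
$W'$ this flow is $f^{[t]}$. Apply Lemma \ref{lem:AL}(b), without the vanishing
condition on $W'$, to the union of $A_0$ with larger and larger compact subsets
of $W'\times\C^{2n}$. After removing affine parts we obtain $g^\nu\in\UU$ with
$r(g^\nu)\to f$. So the closure $\overline{r(\UU)}$ is a neighborhood of the
identity for every $\UU$.

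The classical open mapping argument now applies, and we recall it. Let $\UU$ be
symmetric, let $f\in\overline{r(\UU)}$, and start with $u=v=\id$. Suppose that
$r(v)fr(u)^{-1}\in\overline{r(\UU')}$. Replacing $u$ by $gu$ for a suitable
$g\in\UU'$, we bring this element as close to the identity as we like. In
particular, we can make its inverse lie in $\overline{r(\UU'')}$ for any
prescribed neighborhood $\UU''$. Next modify $v$ in the same way, and continue
alternately. As in the proof of Theorem \ref{thm:param}, we can make $u$ and
$v$ converge, with $v^{-1}u\in\UU^3$ and $r(v^{-1}u)=f$. This proves the claim.

Finally, consider the function generating $(f^0)^{[t]}$. Theorem \ref{thm:oka}
gives $h\in E$ that agrees with it on $W'$ and approximates it on a large
compact set over $T$. As above, we get $g^\nu\in\mathcal G$ that converge to
$f^0$ on $W'$ and, on a given ball over $T$, converge to a map close to $f^0$.
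Since $r$ is open, there are $u^\nu\to\id$ in $\mathcal G$ with
$r(u^\nu)=f^0r(g^\nu)^{-1}$ for large $\nu$. Take $g=u^\nu g^\nu$ with $\nu$
large.
\end{proof}

\begin{Rem}\label{rem:other}
Proposition \ref{prop:group} also holds for $\Aut(\C^k)$ and for its subgroup
of maps with Jacobian $1$, for $k\ge2$. Replace Hamiltonians by arbitrary, or
by divergence-free, vector fields. Lemma \ref{lem:AL} only uses that the
complete ones span a dense subspace, which is proved in \cite{A,AL}.
Surjectivity of $E\to E'$ persists, because the Poincar\'e homotopy operator
gives a continuous projection onto the divergence-free fields.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\alpha_j$ be the $m_j$-jet of $z\mapsto a_j(x)+z$, and let
$\beta_j=P^j\circ\alpha_j$. Then $F$ is a solution exactly when
$F\alpha=\beta$. Let $\Phi^s$ be a path given by Proposition \ref{prop:group},
from $\Phi^0=F^0$ to a holomorphic $\Phi^1$. Put
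\[
C=\Pi\times[0,1],\qquad H=\Pi\times\{1\},\qquad
N=(\Pi\times\{0\})\cup(\Pi_0\times[0,1]),
\]
with $s$ as the second coordinate of $C$. Then $\beta$ and
$\alpha'=\Phi^s\alpha$ are tame framed sequences on $W$, and
$\Theta_t=\Phi^{ts}(F^0)^{-1}$ is a formal isotopy from $\beta$ to $\alpha'$.
Theorem \ref{thm:param} gives $\Psi$ with $\Psi_1\beta=\alpha'$. The maps
$F^s=\Psi_1^{-1}\Phi^s$ are solutions. They are holomorphic for $s=1$ and equal
to $F^0$ on $W'$.

To obtain (iii), we make some choices before choosing $\Phi^s$. Take a large
window $K_0$ for $\beta$ over $T$, and an enlargement $K$ over a set $T^+$ near
which $F^0$ is holomorphic. Take $\epsilon>0$, and let $\delta$ be as in
Theorem \ref{thm:param}. Now choose $\Phi^s$ sufficiently close to $F^0$ over
$T^+$. Then $\Theta_t$ is close to the identity on a neighborhood of $K$, hence
$\delta$-settled on $K$. So $\Psi_1$ can be taken $\epsilon$-close to the
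identity on $K_0$, and (iii) follows.

The last assertion is the case where $\Pi$ is a ball, $\Pi_0$ is its boundary,
and $T=X'=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Composing with constant automorphisms, we may assume $a_j=b_j=je_1$. We let
$\Sp_{2n-2}(\C)$ act on the coordinates other than $z_1$ and $z_{n+1}$.

Let $F$ be a solution. All the maps $Q^j=DF(je_1)$ are homotopic, since
$\C^{2n}$ is connected. The vectors $t^{-1}(F(e_1+te_1)-F(e_1))$ give a
homotopy in $\C^{2n}\setminus\{0\}$ from $Q^1e_1$ to the constant $e_1$.
Lifting it to $\Sp_{2n}(\C)$ deforms $Q^1$ into the stabilizer of $e_1$, which
retracts onto $\Sp_{2n-2}(\C)$.

Conversely, by Theorem \ref{thm:oka} we may take $Q$ holomorphic. Then
$\beta_j=(Q\alpha_j)\gamma_j$, where $\gamma_j$ is a null-homotopic map into
the structure group of $\JJ_{m_j}$. Choose homotopies $\gamma_j^t$ from $1$ to
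$\gamma_j$, and cutoff functions $\chi_j$ with $\chi_j(je_1)=1$, supported in
disjoint small balls. For $z$ in the $j$-th ball, multiply the frames of order
$m_j$ based at $z$ by $\gamma_j^{t\chi_j(z)}$. This is a formal isotopy from
$Q\alpha$ to $\beta$, so Theorem \ref{thm2} applies.

(b) Let $\alpha^0_j$ be the jet of $z\mapsto j\Delta+z$. Near a point of $X$, a
holomorphic family moves all but finitely many $a_j$ to $j\Delta$. Pass to a
smaller Stein neighborhood that is contractible within the first. There, a
compactly supported isotopy of homeomorphisms moves the remaining $a_j$ to
$j\Delta$ and fixes the others. It lifts to the trivial bundles $\JJ_m$, and
the frames can then be adjusted as in (a). By Theorem \ref{thm2}, the equation
$F\alpha=\alpha^0$ thus has local holomorphic solutions.

Hence $\{(x,g):g\alpha(x)=\alpha^0\}$ is a locally trivial principal bundle
over $X$. It has a continuous section, because $X$ is contractible. The same
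holds for $\beta$. So a solution exists, and Theorem \ref{thm1} applies.
\end{proof}

\section{Symplectically tame sets}

The shears used in \cite[Theorem 5.2]{AHKS} give a simple criterion for
Definition \ref{def:tame}. Write $a_j=(a_j',a_j'')\in\C^n\times\C^n$. Suppose
that $a_j'\to\infty$ locally uniformly, and that over each compact set all but
finitely many $a'_j$ have disjoint graphs. Then $(a_j)$ is symplectically tame.
Indeed, over a relatively compact Stein open set, Cartan's Theorem B gives
functions $f$ and $g$ with $\nabla f(x,a_j')=je_1-a''_j$ and
$\nabla g(x,je_1)=-a_j'$ for large $j$. The shear $z''\mapsto z''+\nabla f(x,z')$
followed by $z'\mapsto z'+\nabla g(x,z'')$ moves $a_j$ to $je_{n+1}$, and a
linear symplectic map takes $e_{n+1}$ to $\Delta$.

The next construction follows the scheme of Rosay and Rudin \cite{RR} for
unavoidable sets. The additional observation is that a Poisson bracket can
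recover the coordinate that a projection forgets.

\begin{proof}[Proof of Theorem \ref{thm3}(a)]
Let $u=(u_2,\dots,u_{2n})$, where $u_2=z_2-z_1^2/2$ and $u_i=z_i$ for $i\ge3$.
The map $z\mapsto(z_1,u(z))$ is an automorphism with Jacobian $1$. Since
$n\ge2$, we have $\{u_{n+1},u_2\}=z_1$. Every holomorphic symplectic map
$f\colon\C^{2n}\to\C^{2n}$ therefore satisfies
\[
f_1=\{u_{n+1}\circ f,\ u_2\circ f\}.
\]
Let $r_k=2-1/k$, and suppose that $|u\circ f|\le k+1$ for $|z|\le r_{k+1}$. The
Cauchy estimates then give $|f|\le C_k$ for $|z|\le(r_k+r_{k+1})/2$, with $C_k$
independent of $f$. The Jacobian of $f$ is $1$. So there is $\delta_k>0$,
independent of $f$, such that the image of $f$ contains the $\delta_k$-ball
about $f(z)$ whenever $|z|\le r_k$.

Choose a finite set $E_k$ in the compact set
$A_k=\{k\le|u|\le k+1,\ |z|\le C_k\}$ that meets every $\delta_k$-ball centered
in $A_k$. Put $E=\bigcup_{k\ge1}E_k$.

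Let $f$ be any holomorphic symplectic map. The map $u\circ f$ is nonconstant,
so after a translation of the source we have $|u(f(0))|\ge1$. Since $u\circ f$
is bounded for $|z|\le2$, there is a largest $k$ with
$\max_{|z|\le r_k}|u\circ f|\ge k$. Then $|u\circ f|<k+1$ for $|z|\le r_{k+1}$,
and $f(z)\in A_k$ for some $z$ with $|z|\le r_k$. Hence the image of $f$ meets
$E_k$.

The symplectic map that replaces $(z_1,z_{n+1})$ by
$(z_1e^{-z_{n+1}},e^{z_{n+1}})$ omits a hyperplane containing $\N e_1$. So $E$
is infinite and is not symplectically tame. On the other hand, in the
coordinates $(z_1,u)$ the projection $u|_E$ has discrete image and finite
fibers. By \cite[Theorem 3.9]{RR}, such a set is very tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(b)]
We may assume that the $R_j$ increase and that $R_j\ge2^j$. Put
$K_j=\{|x|\le j,\ |z|\le R_j\}\subset\C\times\C^{2n}$. By
\cite[Theorem 4.5]{RR} there is a discrete set $D\subset\C\times\C^{2n}$ that
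meets the image of every entire self-map whose Jacobian is not identically
zero. After an affine change of coordinates, $D$ misses $K_1$ and its points
have distinct first coordinates.

We choose $a_j$ inductively. Let $D_j$ be the finite set of points of
$D\cap(K_{j+1}\setminus K_j)$ that lie on no earlier graph. By Proposition
\ref{prop:oka} and Theorem \ref{thm:oka}, there is an entire map into
$\{|z|>R_j\}$ whose graph contains the points of $D_j$ with $|x|\le j$. Runge
approximation on $\{|x|\le j\}$ with interpolation adds the other points of
$D_j$. Let $q$ be a polynomial vanishing exactly at the first coordinates of
$D_j$. Adding $q(x)v$ for a small generic $v\in\C^{2n}$ makes the graph
disjoint from the earlier ones. The graphs of the resulting maps $a_j$ cover
$D$.

Fix $x$. Then $|a_j(x)|\ge2^j$ for large $j$. By the Borel--Cantelli lemma,
$\lambda(a_j(x))\to\infty$ for almost every linear functional $\lambda$. The
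projection along a Lagrangian subspace of $\ker\lambda$ then has discrete image
and finite fibers on the sequence. By \cite[Theorem 5.2]{AHKS}, the sequence is
symplectically tame.

Suppose that $F$ existed, and let $f$ be an entire map with Jacobian $1$ that
omits $\N\Delta$. Then $(x,z)\mapsto(x,F_x^{-1}(f(z)))$ would be nondegenerate
and would omit $D$, a contradiction.
\end{proof}

Theorem \ref{thm1} assumes tameness over every compact set, and Theorem
\ref{thm3}(b) shows that tameness at every point does not guarantee a solution
over $\C$. The intermediate case remains open.

\begin{question}\label{q}
Does Theorem \ref{thm1} hold if Definition \ref{def:tame} is required only for
one-point sets $T$?
\end{question}

\end{document}
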